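\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Maximal Chains in the Refinement Order of Integer Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n)$ be the number of maximal chains in the poset of integer partitions of $n$ ordered by refinement. Erd\H{o}s, Guy and Moon showed in 1975 that $f(n)^{1/n}/\sqrt n$ stays between two positive constants. We prove that this quantity converges to $e^{-1/2}$, and we determine $\ln f(n)$ up to $O(n^{1/2+\eps})$ for every $\eps>0$:
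\[
\ln f(n)=\tfrac12\ln n!+c_1n^{3/4}+c_2n^{5/8}+c_3n^{9/16}+\cdots ,
\]
with explicit positive constants $c_j$. We also show that a typical chain has $(c_j/2+o(1))\,n^{1/2+2^{-j-1}}$ steps in which both new parts exceed $j$. The proofs treat the refinement order as a perturbation of Young's lattice.
\end{abstract}

\section{Introduction \& Main Results}

\paragraph{Partitions and Refinements}
A partition of $n$ is a multiset of positive integers, its \emph{parts}, with sum $n$. We refine it by splitting one part into two. Starting with the single part $n$, we reach $1+\dots+1$ after exactly $n-1$ refinements. The sequences of partitions obtained in this way are the maximal chains of the refinement order, and we write $f(n)$ for their number. For example $f(4)=2$, the two chains being
\[
4\to 3{+}1\to 2{+}1{+}1\to 1{+}1{+}1{+}1
\qquad\text{and}\qquad
4\to 2{+}2\to 2{+}1{+}1\to 1{+}1{+}1{+}1 .
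\]
The sequence begins $1,1,1,2,4,11,33,116,435,1832$, see~\cite{OEIS}. Read backwards, the chains are the possible histories of the cluster sizes when $n$ particles coalesce by binary mergers, as in the unlabelled version of Kingman's coalescent~\cite{SSV}. We ask how many chains there are, and which splittings occur in a typical one.

\paragraph{State of the art}
For partitions of a labelled $n$-set the count is $n!(n-1)!/2^{n-1}$, because $k$ blocks always admit $\binom k2$ mergers. For integer partitions the number of options depends on which part sizes are present, and no such formula is known. The asymptotic problem goes back to Erd\H{o}s, Guy and Moon~\cite{EGM}, who proved that
\[
A_1^{\,n}\,n^{n/2}<f(n)<A_2^{\,n}\,n^{n/2}
\]
for some constants $A_1,A_2>0$. The topology of the refinement order~\cite{Ziegler} and its antichains~\cite{Canfield} have been studied since. To our knowledge, however, the exponential gap between these bounds has not been closed, and it was not known whether $f(n)^{1/n}/\sqrt n$ has a limit.

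Chains in Young's lattice, in contrast, are well understood. They can be counted by the operator calculus of Stanley~\cite{Stanley}. The associated Plancherel measure becomes determinantal after Poissonization~\cite{BOO,Johansson}, and it can be described by free fermions~\cite{Wedge,PS}.

\paragraph{Our contribution}
We close the gap, and we find infinitely many further terms of $\ln f(n)$.

The argument runs as follows. Subtract $1$ from every part. Splitting off a $1$ then deletes a box from a Young diagram, and such steps account for the factor $\sqrt{n!}$. Splitting off a part $j+1$ deletes $j+1$ boxes from one row and creates a new row of length $j$, which must later be dismantled. Optimizing the weights given to these short rows, at the time when about $\theta$ boxes remain, leads to the saddle-point problem
\[
\text{minimize}\quad \sum_{j\ge1}\Big(\frac{u_{j-1}}{u_j}+\sigma_{j+1}u_j\Big),\qquad u_0=\sqrt\theta ,
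\]
where the $\sigma_r$ are certain Plancherel averages. Each $u_j$ is of the order $\sqrt{u_{j-1}}$, and this produces the exponents $3/4,5/8,9/16,\dots$.

The difficulty is that the additional steps perturb Young's lattice by much more than the relevant spectral gap. We handle this with a stability estimate, Lemma~\ref{lem:main}. Its proof adapts the coordinate-by-coordinate argument behind Marton's transportation inequality~\cite{Marton} and its quantum version~\cite{DMTL}. The upper bound then follows from a differential inequality for the exponential generating series of the chains, and the lower bound from an explicit flow.

\paragraph{Plan of the paper}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:prelim} recalls the fermionic description of the Plancherel measure and derives two estimates from it. We prove the stability estimate in Section~\ref{sec:stab} and the main results in Section~\ref{sec:mainproofs}.

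\subsection{Main Results}\label{sec:results}

\paragraph{The Constants}
For $0<\varphi<\pi$ let
\[
K^\varphi(x,y)=\frac{\sin(\varphi(x-y))}{\pi(x-y)},\qquad K^\varphi(x,x)=\frac\varphi\pi,\qquad x,y\in\Z ,
\]
be the discrete sine kernel. For $r\ge1$ set
\begin{equation}\label{eq:sigma}
s_r(\varphi)=\sum_{1=x_1<\dots<x_r}\det(1-A)\,\det\Big[\big(A(1-A)^{-1}\big)(x_i-1,x_j)\Big]_{i,j\le r},
\qquad
\sigma_r=2\int_0^\pi s_r(\varphi)\sin\varphi\,d\varphi ,
\end{equation}
where in each summand $A$ is the restriction of $K^\varphi$ to $\{0,\dots,x_r\}$. We will see that all summands are non-negative and that $0<\sigma_r<\infty$. Put $\gamma_0=1$ and, for $j\ge1$,
\[
\gamma_j=\sqrt{\gamma_{j-1}/\sigma_{j+1}},\qquad
\beta_j=\frac12+2^{-j-1},\qquad
c_j=\frac{2\sigma_{j+1}\gamma_j}{\beta_j}.
\]

\paragraph{Counting the Chains}

\begin{theorem}\label{thm:main}
For every fixed $d\ge1$, as $n\to\infty$,
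\[
\ln f(n)=\frac12\ln n!+\sum_{1\le j\le d}c_j\,n^{\beta_j}+O\big(n^{\beta_{d+1}}\big).
\]
In particular, $f(n)^{1/n}\sim\sqrt{n/e}$.
\end{theorem}

The proof is in Sections~\ref{sec:upper} and~\ref{sec:lower}. The first two constants are $c_1=\frac83\sigma_2^{1/2}$ and $c_2=\frac{16}5\sigma_3^{1/2}\sigma_2^{-1/4}$. We know no closed form for them, but we show at the end of Section~\ref{sec:stab} that $2.3<c_1<2.8$. Since $\beta_j\to1/2$, the theorem does not identify the terms of order $n^{1/2+o(1)}$.

\paragraph{The Typical Chain}
For a maximal chain $\mathsf C$, let $\kappa_j(\mathsf C)$ be the number of its refinements in which both new parts exceed $j$.

\begin{corollary}\label{cor:typical}
Let $\mathsf C^{(n)}$ be uniformly distributed on the maximal chains of partitions of $n$. For all $j\ge1$ and $0<\delta<1$ there is $c>0$ such that, for large $n$,
\[
\Pr\Big[\,\big|\kappa_j(\mathsf C^{(n)})-\tfrac12c_jn^{\beta_j}\big|\ge\tfrac\delta2c_jn^{\beta_j}\Big]\le\exp\{-c\,n^{\beta_j}\}.
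\]
\end{corollary}

Thus all but $\Theta(n^{3/4})$ steps of a typical chain split off a $1$, all but $\Theta(n^{5/8})$ of the others split off a $2$, and so on. The proof is in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

Let $\cP$ be the set of all partitions, including the empty one. We write $|\nu|$, $\ell(\nu)$ and $\nu^t$ for the size, the number of parts and the conjugate of $\nu$, and $\dim\nu$ for the number of standard tableaux of shape $\nu$. Throughout, $\theta$ is a large real parameter and $\al=\sqrt\theta$. Implied constants may depend on quantities that are declared fixed.

The \emph{reduced form} of a partition of $n$ is obtained by subtracting $1$ from each part and discarding zeros. We call its parts \emph{rows}. A refinement becomes a \emph{step of type $(b,b')$}, where $0\le b\le b'$: a row of length $b+b'+1$ is replaced by rows of lengths $b$ and $b'$, and empty rows are discarded. Steps of different types give different results. Let $F(\lambda)$ be the number of sequences of steps from $\lambda\in\cP$ to $\emptyset$. Then $f(n)=F((n-1))$, and adding a row to $\lambda$ does not decrease $F(\lambda)$. Moreover,
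\begin{equation}\label{eq:F}
1\le F(\lambda)\le|\lambda|!,\qquad\text{and}\qquad F(\lambda)\le f(n)\ \text{ if }\ |\lambda|+\ell(\lambda)\le n .
\end{equation}
Indeed, at most $|\lambda|$ steps start at $\lambda$, and in the second case $\lambda$ is the reduced form of a partition of $n$.

\subsection{The Plancherel Measure and Free Fermions}

The material in this subsection is standard, apart from the operators $S_r$; see~\cite{BOO,Wedge,PS}.

\paragraph{Particles and moves}
A \emph{configuration} is a set $X\subset\Z$ of \emph{particles} that differs from $\Z_{<0}$ in finitely many places. We work in the Hilbert space with orthonormal basis $(\delta_X)$ indexed by the configurations. We identify $\nu\in\cP$ with $\{\nu^t_i-i:i\ge1\}$, so that $\ell^2(\cP)$ is a subspace. Define
\[
\psi_x\delta_X=\mathbf 1_{x\in X}\,(-1)^{|X\cap(x,\infty)|}\,\delta_{X\setminus\{x\}},\qquad
\psi(g)=\sum_xg(x)\psi_x\quad\text{for real }g\in\ell^2(\Z).
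\]
These operators satisfy the canonical anticommutation relations, and $\|\psi(g)\|=\|g\|$. For a finite interval $I\subset\Z$ let $\cA_I$ be the algebra generated by $\psi_x,\psi_x^*$ with $x\in I$. Its even elements commute with $\psi_y$ and $\psi_y^*$ for $y\notin I$, and its odd elements anticommute with them.

An \emph{$r$-move} $\nu\to\nu'$ decreases a part of size at least $r$ by $r$. In terms of particles, it shifts $r$ consecutive particles (not necessarily on adjacent sites) one site to the left, which requires the site to the left of the leftmost one to be empty. This description makes sense for all configurations. The \emph{window} of the move is the interval from that empty site to the initial position of the rightmost moved particle. Let $S_r\delta_X$ be the sum of $\delta_{X'}$ over all $r$-moves $X\to X'$, and let $S_r^R$ be the same with only the moves whose window lies in $[-R,R]$. Then
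\begin{equation}\label{eq:trunc}
\|S_r^R\|\le2R+1,\qquad\text{and}\qquad S_r^R\delta_\nu=S_r\delta_\nu\ \text{ if }\ \nu_1,\ell(\nu)\le R ,
\end{equation}
where the first claim holds because the moves whose window starts at a given site form an injective partial map.

\paragraph{The Plancherel vector}
Put $D=S_1=\sum_x\psi_{x-1}^*\psi_x$, let $L\delta_\nu=|\nu|\delta_\nu$, and define
\[
\Omega(\nu)=e^{-\theta/2}\al^{|\nu|}\frac{\dim\nu}{|\nu|!},\qquad H=L-\al(D+D^*)+\theta .
\]
Then $\Omega^2$ is the Poissonized Plancherel measure, under which $|\nu|$ is Poisson with mean $\theta$. Unless stated otherwise, $\Pr$ and $\E$ refer to this measure. The branching rule gives
\begin{equation}\label{eq:branch}
D\Omega=\al\Omega,\qquad D^*\Omega=\al^{-1}L\Omega .
\end{equation}
Write $J_m=J_m(2\al)$ for the Bessel functions, so that $\sum_mJ_mz^m=e^{\al(z-1/z)}$. The vectors $g_k(x)=J_{x-k}$, $k\in\Z$, form an orthonormal basis of $\ell^2(\Z)$.

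\begin{lemma}\label{lem:modes}
Let $a_k=\psi(g_k)$ for $k\ge0$ and $a_k=\psi(g_k)^*$ for $k<0$. The $a_k$ satisfy the canonical anticommutation relations. The common kernel of the commuting projections $N_k=a_k^*a_k$ is spanned by $\Omega$, and for finitely supported $\Psi\in\ell^2(\cP)$
\[
\ip\Psi{H\Psi}=\sum_k|k+\tfrac12|\,\ip\Psi{N_k\Psi}.
\]
\end{lemma}

\begin{proof}
For $\al=0$ this is the formula for $|\nu|$ in Frobenius coordinates. In general, conjugate by the unitary Weyl operator $U=e^{\al(D^*-D)}$. The relations $[D,D^*]=1$, $[D,L]=D$ and $[D^*-D,\psi_x]=\psi_{x+1}-\psi_{x-1}$ give $U\delta_\emptyset=\Omega$, $ULU^*=H$ and $U\psi_kU^*=\psi(g_k)$.
\end{proof}

In particular $H\ge0$. Using this with $2\al$ in place of $\al$ we obtain, as quadratic forms,
\begin{equation}\label{eq:LH}
L\le2H+2\theta .
\end{equation}

\paragraph{Quasi-free states}
A real symmetric matrix $0\le A\le1$ indexed by $I$ defines a state $\omega_A$ on $\cA_I$ by
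\begin{equation}\label{eq:wick}
\omega_A(\psi_{x_k}^*\cdots\psi_{x_1}^*\psi_{y_1}\cdots\psi_{y_l})=\mathbf 1_{k=l}\det[A(x_i,y_j)] .
\end{equation}
If $A<1$, then its value on the operator that replaces the pattern $X\subset I$ by a pattern $Y\subset I$ of the same size is
\begin{equation}\label{eq:unit}
\det(1-A)\,\det\big[(A(1-A)^{-1})(y,x)\big]_{y\in Y,\,x\in X}.
\end{equation}
The particles in $I$ form a determinantal process with kernel $A$, so for real $h$
\begin{equation}\label{eq:laplace}
\omega_A\big(e^{\sum_yh(y)\psi_y^*\psi_y}\big)=\det\big(1+(e^h-1)A\big)\le\exp\Big\{\sum_y(e^{h(y)}-1)A(y,y)\Big\}.
\end{equation}
If $O\in\cA_I$ preserves the number of particles, then, with $\|\cdot\|_1$ the trace norm,
\begin{equation}\label{eq:lip}
|\omega_A(O)-\omega_{A'}(O)|\le4\|O\|\,\|A-A'\|_1 ;
\end{equation}
see~\cite{BMEL} for sharp bounds of this kind. To verify~\eqref{eq:lip}, expand~\eqref{eq:wick} in cofactors. This shows that the derivative of $\omega_A(O)$ in the direction $gg^{T}$ is $\omega_A(\{\psi(g)^*,[\psi(g),O]\})$, where the braces denote the anticommutator. Now diagonalize $A-A'$ and integrate along the segment from $A'$ to $A$.

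By Lemma~\ref{lem:modes} and Wick's formula, $\ip\Omega{O\Omega}=\omega_{K_I}(O)$ for $O\in\cA_I$, where $K_I$ is the restriction to $I$ of the discrete Bessel kernel
\[
K(x,y)=\sum_{j\ge1}J_{x+j}J_{y+j}.
\]
In particular $\Pr[x\in X]=\sum_{m>x}J_m^2$ and $\Pr[x\notin X]=\sum_{m\le x}J_m^2$. Cauchy's bound on the circles $\ln|z|=\pm\al^{-1/3}$ gives
\begin{equation}\label{eq:tail}
J_m=O\big(\exp\{-(|m|-2\al)\al^{-1/3}\}\big).
\end{equation}

\subsection{Asymptotics and Estimates for the Plancherel Measure}

The convergence of $K$ to the sine kernel is due to Borodin, Okounkov and Olshanski~\cite{BOO}. We need a rate in trace norm, which we obtain with the contour deformation of~\cite{Okounkov}.

\begin{lemma}\label{lem:kernel}
Let $u=2\al\cos\varphi$ with $0<\varphi<\pi$, and let $I\subset[u-\sqrt\al,u+\sqrt\al]$ be an interval of integers. Then, uniformly,
\[
\|K_I-K_I^\varphi\|_1=O\Big(\frac{|I|\ln\al}{\sqrt\al\,\sin\varphi}\Big).
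\]
\end{lemma}

\begin{proof}
Summing a geometric series of Cauchy integrals yields
\[
K(x,y)=\frac1{(2\pi i)^2}\oint\!\oint_{|w|<|z|}e^{\al(z-1/z)-\al(w-1/w)}z^{-x-1}w^{y}\,\frac{dz\,dw}{z-w}.
\]
Let $h(t)=(\cos\varphi-\cos t)/2$. Move $w$ to the curve $w(t)=e^{it-h(t)}$, $|t|\le\pi$, and then shrink the $z$-contour from a large circle to $z(t)=e^{it+h(t)}$. The pole at $z=w(t)$ is crossed exactly when $|t|<\varphi$. The residues contribute the integral of $w^{y-x-1}/(2\pi i)$ from $e^{-i\varphi}$ to $e^{i\varphi}$, which is $K^\varphi(x,y)$. Hence $K-K^\varphi$ is the double integral over the new curves.

Since $|h|\le1$, at $z=z(t)$ we have
\[
\operatorname{Re}\al(z-1/z)-u\ln|z|=2\al\big(-2h^2+(\sinh h-h)\cos t\big)\le-3\al h^2 .
\]
Also $|z|^{u-x-1}=O(e^{\al h^2})$ for $x\in I$. The analogous bounds hold for the factors that involve $w$. As a matrix in $x,y\in I$ the integrand has rank one, so
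\[
\|K_I-K_I^\varphi\|_1=O\Big(|I|\iint\frac{e^{-\al h(t)^2}}{|z(t)-w(t')|}\,dt'\,dt\Big).
\]
The function $h$ is Lipschitz, whence $|z(t)-w(t')|\ge c\,(|e^{it}-e^{it'}|+|h(t)|)$ with an absolute $c>0$. The integral over $t'$ is therefore $O(e^{-\al h(t)^2}\ln(2/|h(t)|))$, and this bound decreases in $|h(t)|$. For $0\le t\le\pi$, concavity of the sine gives
\[
|h(t)|=\sin\tfrac{t+\varphi}2\,\big|\sin\tfrac{t-\varphi}2\big|\ge\frac{|t-\varphi|\sin\varphi}{2\pi}.
\]
Integrating over $t$ proves the claim.
\end{proof}

Next we show that $\Omega$ rarely changes much under a few $1$-moves. Call $\nu$ \emph{$(r,\eps)$-regular} if $\nu_1,\ell(\nu)\le3\al$ and, along every sequence of at most $r$ consecutive $1$-moves starting at $\nu$, each move multiplies $\Omega$ by a factor in $[\theta^{-\eps},\theta^\eps]$.

\begin{lemma}\label{lem:regular}
For fixed $r\ge1$ and $\eps,p>0$, the probability that $\nu$ is not $(r,\eps)$-regular is $O(\theta^{-p})$.
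\end{lemma}

\begin{proof}
The rightmost particle of $\nu$ is at $\ell(\nu)-1$ and the leftmost empty site is $-\nu_1$. By~\eqref{eq:tail}, the condition $\nu_1,\ell(\nu)\le3\al$ fails with probability $O(\theta^{-p})$.

Let $r=1$. For $|x|\le3\al$ consider the events $\cE_x=\{x\notin X,\ x+1\in X\}$ and $\cE_x'=\{x\in X,\ x+1\notin X\}$. The $1$-move from $x+1$ to $x$ is a bijection from $\cE_x$ to $\cE_x'$. We have
\[
\Pr[\cE_x]=\sum_{m>x+1}J_m^2\sum_{m\le x}J_m^2+K(x,x+1)^2,\qquad
\Pr[\cE_x']=\sum_{m>x}J_m^2\sum_{m\le x+1}J_m^2+K(x,x+1)^2 .
\]
The recurrence $\al(J_{m-1}+J_{m+1})=mJ_m$ shows that $J_{x+1}^2$ is both $O(J_{x+2}^2+J_{x+3}^2)$ and $O(J_x^2+J_{x-1}^2)$. So the two probabilities agree up to a bounded factor.

Let $h_x(y)=\ln|(y-x)/(y-x-1)|$ for $y\notin\{x,x+1\}$, let $h_x(x)=h_x(x+1)=0$, and set
\[
Z_x=\sum_yh_x(y)(\mathbf 1_{y\in X}-\mathbf 1_{y<0}).
\]
The move preserves $Z_x$. For large $M$ and $x_i=\nu_i^t-i$, Frobenius' formula reads
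\[
\frac{\dim\nu}{|\nu|!}=\frac{\prod_{i<j\le M}(x_i-x_j)}{\prod_{i\le M}(x_i+M)!}.
\]
It shows that the move multiplies $\Omega$ by $\exp\{m_x+Z_x-\E Z_x\}$, where $m_x$ depends only on $x$ and $\theta$. Since $\sum_yh_x(y)^2=O(1)$, inequality~\eqref{eq:laplace} and Fatou's lemma give $\E e^{s(Z_x-\E Z_x)}=O(1)$ for each fixed real $s$. Hence the event $\mathcal G_x=\{|Z_x-\E Z_x|\le\frac\eps3\ln\theta\}$ fails with probability $O(\theta^{-p-2})$.

Suppose that $\Pr[\cE_x]\ge\theta^{-p-1}$. Then $\Pr[\cE_x'\cap\mathcal G_x]/\Pr[\cE_x\cap\mathcal G_x]$ is bounded above and below. By the bijection, this ratio is also within a factor $\theta^{2\eps/3}$ of $e^{2m_x}$. Thus $|m_x|\le\frac\eps3\ln\theta+O(1)$, and on $\mathcal G_x$ the move multiplies $\Omega$ by a factor in $[\theta^{-\eps},\theta^\eps]$. So for every $x$ the probability that the move is possible and violates this bound is $O(\theta^{-p-1})$. A union bound settles the case $r=1$.

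Finally, suppose that $\nu_1,\ell(\nu)\le3\al$ but $\nu$ is not $(r,\eps)$-regular. Stopping before the first offending move, we reach in fewer than $r$ moves a partition $\nu^*$ that is not $(1,\eps)$-regular and satisfies $\Omega(\nu)\le\theta^{r\eps}\Omega(\nu^*)$. Each $\nu^*$ arises from $O(\al^r)$ such $\nu$. The claim follows from the case $r=1$ with a larger $p$.
\end{proof}

\section{Proofs}

\subsection{Proof of the Stability Estimate}\label{sec:stab}

Both bounds in Theorem~\ref{thm:main} rest on the following lemma.

\begin{lemma}\label{lem:main}
Fix $r\ge1$. Then $0<\sigma_r<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] Uniformly for $R\ge3\al$ and finitely supported unit vectors $\Psi\in\ell^2(\cP)$,
\[
\ip\Psi{S_r^R\Psi}=\sigma_r\al+O\Big(\theta^{1/4}\ln^4\theta+\sqrt{\ip\Psi{H\Psi}\ln R}\Big).
\]
\item[(ii)] $\|S_r^{3\al}\Omega-\sigma_r\al\,\Omega\|=O(\theta^{1/4}\ln^4\theta)$.
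\end{enumerate}
\end{lemma}

In this subsection we abbreviate $S=S_r^R$ and write $S=\sum_IS_I$, where $S_I$ consists of the moves with window $I$. Each $S_I$ lies in $\cA_I$ and preserves the number of particles. We first compute the mean of $S$, and then show that its commutators with the fermion operators are bounded independently of $R$.

\begin{lemma}\label{lem:mean}
We have $0<\sigma_r<\infty$ and $\ip\Omega{S\Omega}=\sigma_r\al+O(\theta^{1/4}\ln^4\theta)$, uniformly for $R\ge3\al$.
\end{lemma}

\begin{proof}
By~\eqref{eq:unit}, each summand of $s_r(\varphi)$ is the value of the sine kernel state on the operator that shifts the pattern $\{x_1,\dots,x_r\}$ to the left. By Lemma~\ref{lem:kernel} and~\eqref{eq:lip}, it is the limit as $\al\to\infty$ of $\ip\Omega{O\Omega}$ for translates $O$ of this operator. So it is non-negative. By~\eqref{eq:wick} and Andr\'eief's identity, the summand with $x_i=i$ equals
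\[
\det[K^\varphi(i-1,j)]_{i,j\le r}=\frac1{r!(2\pi)^r}\int_{[-\varphi,\varphi]^r}\cos(t_1+\dots+t_r)\prod_{k<l}|e^{it_k}-e^{it_l}|^2\,dt ,
\]
which is positive for $\varphi<\pi/(2r)$. Partial sums of $s_r(\varphi)$ are values of a state on contractions, so $s_r\le1$. Hence $0<\sigma_r<\infty$.

Let $S_{(x)}=\sum_{\min I=x}S_I$, a contraction. We have $0\le\ip\Omega{S_{(x)}\Omega}\le\Pr[\cE_x]^{1/2}$. By~\eqref{eq:tail}, the sites with $|x|\ge2\al-\sqrt\al-1$ contribute $O(\sqrt\al)$ in total.

Now let $u=2\al\cos\varphi$ satisfy $|u|\le2\al-\sqrt\al$, so that $\sin^2\varphi\ge1/(2\sqrt\al)$. Put $x=\lfloor u\rfloor$, $l=\lceil\ln^2\theta/\sin\varphi\rceil$ and $I=[x,x+l]$. Let $P\in\cA_I$ be the projection onto the configurations with at most $r$ particles in $I$. Write $S_{(x)}=O+O'$, where $O\in\cA_I$ consists of the moves whose window lies in $I$. Then $O'=PO'P$, so $0\le\ip\Omega{O'\Omega}\le\omega_{K_I}(P)$. For the same reason $0\le s_r(\varphi)-\omega_{K_I^\varphi}(O)\le\omega_{K_I^\varphi}(P)$. By~\eqref{eq:laplace} with $h=-1$,
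\[
\omega_{K_I^\varphi}(P)\le\exp\{r-(1-e^{-1})\,l\varphi/\pi\}=O(\theta^{-1}).
\]
Applying Lemma~\ref{lem:kernel} and~\eqref{eq:lip} to $O$ and to $P$, we conclude that
\[
\ip\Omega{S_{(\lfloor u\rfloor)}\Omega}=s_r(\varphi)+O\Big(\frac{\ln^3\theta}{\sqrt\al\,\sin^2\varphi}\Big).
\]
Integrate over $|u|\le2\al-\sqrt\al$. The main term gives $\sigma_r\al+O(\sqrt\al)$. Since $\sin^2\varphi=1-u^2/(4\al^2)$, the error term gives $O(\sqrt\al\ln^4\theta)$.
\end{proof}

\begin{lemma}\label{lem:comm}
There is $C=C(r)$ such that $\|[S,\psi(g)]\|\le C\|g\|$ and $\|[S,\psi(g)^*]\|\le C\|g\|$ for all $R$ and all real $g\in\ell^2(\Z)$.
\end{lemma}

\begin{proof}
We have $B:=[S,\psi(g)]=\sum_IB_I$, where $B_I=\sum_{x\in I}g(x)(S_I\psi_x-\psi_xS_I)$ is an odd element of $\cA_I$. For disjoint $I,I'$ the operators $B_I$ and $B_{I'}^*$ anticommute. Hence, for every vector $v$,
\begin{equation}\label{eq:overlap}
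\|Bv\|^2+\|B^*v\|^2=\sum_{I\cap I'\ne\emptyset}\ip{B_Iv}{B_{I'}v}+\sum_{I\cap I'\ne\emptyset}\ip{B_I^*v}{B_{I'}^*v}.
\end{equation}
Call each instance in which $S_I\psi_x$ or $\psi_xS_I$, with $x\in I$, maps $\delta_X$ to $\pm\delta_Y$ a \emph{transition} $X\to Y$ with label $x$ and window $I$. We use two facts.
\begin{enumerate}
\item[(a)] A given site lies in the windows of at most $r+1$ moves that start, or that end, at a given configuration. So there are $O(1)$ transitions with given $(X,x)$, and $O(1)$ with given $(Y,x)$.
\item[(b)] $X$ and $Y$ agree outside $I$, both have at most $r+1$ particles in $I$, and $x$ is within distance $1$ of a particle of $X\cap I$.
\end{enumerate}
The first sum in~\eqref{eq:overlap} expands into a sum over pairs of transitions $X\to Y$ and $X'\to Y$ with labels $x,x'$ and intersecting windows $I,I'$. Each term has modulus at most
\[
\tfrac12g(x')^2|v(X)|^2+\tfrac12g(x)^2|v(X')|^2 .
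\]
Fix $X$ and $x'$. By (b), the interval $I\cup I'$ contains $x'$ and at most $2r+2$ particles of $X$, and $x$ is within distance $1$ of one of these particles. This leaves $O(1)$ choices for $x$, and then by (a) $O(1)$ choices for the two transitions. By symmetry, the first sum is $O(\|g\|^2\|v\|^2)$.

The second sum expands into a sum over pairs $X\to Y$ and $X\to Y'$, with terms of modulus at most $\frac12g(x)^2|v(Y)|^2+\frac12g(x')^2|v(Y')|^2$. Fix $Y$ and $x$. There are $O(1)$ choices for the first transition by (a), then $O(1)$ for $x'$ by (b) as before, and then $O(1)$ for the second transition. So this sum is also $O(\|g\|^2\|v\|^2)$.

Facts (a) and (b) also hold for $S^*$, which shifts particles to the right. This bounds $[S^*,\psi(g)]$, and taking adjoints gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\Pi$ be the projection onto $\Omega$. By Lemma~\ref{lem:modes}, $1-\Pi\le\sum_kN_k$.

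(i) Put $E=\ip\Psi{H\Psi}$ and $n_k=\ip\Psi{N_k\Psi}$. We empty the modes one at a time, using the maps
\[
\Gamma_k(O)=a_ka_k^*\,O\,a_ka_k^*+a_k^*\,O\,a_k .
\]
They satisfy $\Gamma_k(1)=1$, $\Gamma_k(N_k)=0$ and $\Gamma_k(N_l)=N_l$ for $l\ne k$. If $\omega$ is a finite convex combination of vector states, then so is $\omega\circ\Gamma_k$. A direct computation gives
\[
S-\Gamma_k(S)=a_ka_k^*[S,a_k^*]\,a_k-a_k^*[S,a_k].
\]
By Lemma~\ref{lem:comm} and the Cauchy--Schwarz inequality, $|\omega(S)-\omega(\Gamma_k(S))|\le2C\,\omega(N_k)^{1/2}$.

Start with the state of $\Psi$, and compose it successively with all $\Gamma_k$ for which $|k+\frac12|\le R^2$. The resulting state $\omega'$ satisfies
\[
|\ip\Psi{S\Psi}-\omega'(S)|\le2C\sum_{|k+1/2|\le R^2}\sqrt{n_k}
\le2C\sqrt E\,\Big(\sum_{|k+1/2|\le R^2}\frac1{|k+\frac12|}\Big)^{1/2}=O\big(\sqrt{E\ln R}\big).
\]
Moreover, $\omega'(1-\Pi)\le\sum_{|k+1/2|>R^2}n_k\le E/R^2$. The operator $\bar S=S-\ip\Omega{S\Omega}$ equals $(1-\Pi)\bar S+\Pi\bar S(1-\Pi)$. So $|\omega'(\bar S)|\le2\|\bar S\|\sqrt E/R=O(\sqrt E)$ by~\eqref{eq:trunc}. Together with Lemma~\ref{lem:mean} this proves (i).

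(ii) Let $R=3\al$. As $a_k\Omega=0$,
\[
\|\bar S\Omega\|^2=\|(1-\Pi)S\Omega\|^2\le\sum_k\|[S,a_k]\Omega\|^2
\le\sum_k\Big(\|[S,\psi(g_k)]\Omega\|^2+\|[S,\psi(g_k)^*]\Omega\|^2\Big).
\]
The last sum does not depend on the orthonormal basis $(g_k)$. In the standard basis only the sites $|x|\le R$ contribute, so it is $O(\al)$ by Lemma~\ref{lem:comm}. Now apply Lemma~\ref{lem:mean}.
\end{proof}

\paragraph{Remark: the size of $c_1$.}
The number of distinct parts of $\nu$ is $\sum_x\mathbf 1_{\cE_x}$. As in Lemma~\ref{lem:mean}, its mean is asymptotic to $\sigma_0\al$, where
\[
\sigma_0=\frac2{\pi^2}\int_0^\pi\big(\varphi(\pi-\varphi)+\sin^2\varphi\big)\sin\varphi\,d\varphi=\frac{32}{3\pi^2}.
\]
Hence the sum of $(\Omega(\nu)-\Omega(\nu'))^2$ over all $r$-moves is $2(\sigma_0-\sigma_r+o(1))\al$, and $\sigma_1=1$ by~\eqref{eq:branch}. A $2$-move consists of two $1$-moves, and each $1$-move occurs in at most two $2$-moves. So $0\le\sigma_0-\sigma_2\le4(\sigma_0-1)$, which gives $2.3<c_1<2.8$.

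\subsection{Proof of the Main Results}\label{sec:mainproofs}

Fix $d\ge1$ and put $\eta=2^{-d-2}$, so that $\beta_{d+1}=\frac12+\eta$. From now on $n$ is large and $\sqrt n\le\theta\le n$. Define
\[
u_j=\gamma_j\,\theta^{2^{-j-1}}\quad(j\ge0),\qquad w_j=\frac{u_{j-1}}{u_j}=\sigma_{j+1}u_j\quad(j\ge1).
\]
Then $u_0=\al$ and
\begin{equation}\label{eq:integral}
\int_0^n\frac{2w_j}{\al}\,d\theta=c_jn^{\beta_j}.
\end{equation}
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:upper} with $\xi=1$ and Proposition~\ref{prop:lower}.

\subsubsection{The Upper Bound}\label{sec:upper}

For $\xi>0$ let $f(n,\xi)=\sum_{\mathsf C}\xi^{\kappa_d(\mathsf C)}$, where the sum runs over all maximal chains.

\begin{proposition}\label{prop:upper}
For fixed $\xi>0$,
\[
\ln f(n,\xi)\le\frac12\ln n!+\sum_{1\le j<d}c_jn^{\beta_j}+\sqrt\xi\,c_dn^{\beta_d}+O(n^{\beta_{d+1}}).
\]
\end{proposition}

\begin{proof}
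\emph{The weights.} Let $e_j=\frac12-2^{-j-1}$ for $0\le j\le d$ and $e_j=\min\{1,e_d+(j-d)\eta\}$ for $j>d$. Then $e_{d+1}=\frac12-\eta$, and $e_j=1$ for $j\ge M:=d+2+2^{d+1}$. The increments $\Delta_j=e_j-e_{j-1}$ are non-increasing, with $\Delta_1=\frac14$ and $\Delta_2=\frac18$. So $e_j\le j/4$, and for $1\le b\le b'$
\begin{equation}\label{eq:subadd}
e_{b+b'+1}-e_{b'}\le\Delta_2+\dots+\Delta_{b+2}=e_b-\Delta_1+\Delta_{b+1}+\Delta_{b+2}\le e_b .
\end{equation}
Set $t_j=u_j/\al$ for $0\le j<d$, $t_d=\xi^{-1/2}u_d/\al$, and $t_j=\theta^{-e_j}$ for $j>d$. Thus $t_0=1$, and every $t_j$ is a constant multiple of $\theta^{-e_j}$. Let $G$ be the diagonal operator with entries
\[
G(\lambda)=\prod_i\theta^{\lambda_i/2}\,t_{\lambda_i}.
\]

\emph{The differential equation.} Let $T\delta_\lambda$ be the sum of $\xi_b\,\delta_{\lambda'}$ over all steps $\lambda\to\lambda'$, where $(b,b')$ is the type of the step, $\xi_b=\xi$ for $b\ge d$, and $\xi_b=1$ otherwise. The vector
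\[
v_\theta=G\,e^{(n-\theta)T}\delta_{(n-1)}
\]
is non-negative and supported on partitions of size less than $n$. It satisfies
\begin{equation}\label{eq:ends}
\|v_n\|\le n^{n/2},\qquad
\|v_{\sqrt n}\|\ge v_{\sqrt n}(\emptyset)=f(n,\xi)\frac{(n-\sqrt n)^{n-1}}{(n-1)!}=f(n,\xi)\,e^{n+O(\sqrt n)} .
\end{equation}
With $v=v_\theta/\|v_\theta\|$ we have
\begin{equation}\label{eq:ode}
-\al\frac d{d\theta}\ln\|v_\theta\|=\ip v{\al GTG^{-1}v}-\al\ip v{(\partial_\theta\ln G)v}.
\end{equation}
The entry of $\al GTG^{-1}$ that belongs to a step of type $(b,b')$ is $\xi_b\,t_bt_{b'}/t_{b+b'+1}$.

Encode $\lambda$ by the pair $(m,\nu)$, where $m$ lists the multiplicities of the row lengths $1,\dots,M$ and $\nu$ has the parts $\lambda_i-M$ with $\lambda_i>M$. Let
\[
\Psi(\nu)=\Big(\sum_mv(m,\nu)^2\Big)^{1/2},\qquad E=\ip\Psi{H\Psi}.
\]
Then $\Psi$ is a unit vector. As $e_j\le\min\{1,j/4\}$ and $M\ge2$, we have $\theta\,\partial_\theta\ln G(\lambda)=\sum_i(\lambda_i/2-e_{\lambda_i})\ge|\nu|/2$. Hence
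\begin{equation}\label{eq:potential}
\al\ip v{(\partial_\theta\ln G)v}\ge\frac{\ip\Psi{L\Psi}}{2\al}=\ip\Psi{D\Psi}-\frac\al2+\frac E{2\al}.
\end{equation}
We split the first term on the right of~\eqref{eq:ode} according to the type of the step.

\emph{Case 1: $b\le M\le b'$.} The entry is $\xi_bt_b$. The step acts on $\nu$ as a $(b+1)$-move, and it translates $m$ by a vector that depends only on $b$ and this move. By the Cauchy--Schwarz inequality in $m$, these steps contribute at most
\[
\ip\Psi{D\Psi}+\sum_{1\le b\le M}\xi_bt_b\ip\Psi{S_{b+1}\Psi}.
\]
By~\eqref{eq:trunc} we may apply Lemma~\ref{lem:main}(i) with $R=n$. We have $t_b=O(\theta^{-1/4})$ for $b\ge1$ and $\al t_b=O(\theta^\eta)$ for $b>d$. So the contribution is at most
\[
\ip\Psi{D\Psi}+\sum_{1\le j<d}w_j+\sqrt\xi\,w_d+O\big(\theta^\eta+\theta^{-1/4}\sqrt{E\ln n}\big).
\]

\emph{Case 2: $b>M$.} The entry is $\xi/\theta$. At most $|\nu|$ such steps start at $(m,\nu)$. If $\nu$ has $k$ distinct parts, then at most $k(k+1)/2\le|\nu|$ such steps end there. Since $2v(\lambda)v(\lambda')\le v(\lambda)^2+v(\lambda')^2$, the contribution is at most $\xi\ip\Psi{L\Psi}/\theta$. This is $O(1+E/\theta)$ by~\eqref{eq:LH}.

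\emph{Case 3: $b'<M$.} There are $O(1)$ such types. Each acts as an injective partial map, so it contributes at most its entry. For $b\ge1$ the entry is $O(1)$ by~\eqref{eq:subadd}. For $b=0$ and $j=b'+1$ the entry is $t_{j-1}/t_j$. This equals $w_j$ for $j<d$, equals $\sqrt\xi\,w_d$ for $j=d$, and is $O(\theta^\eta)$ for $j>d$.

We add the three cases and subtract~\eqref{eq:potential}. The terms $\ip\Psi{D\Psi}$ cancel. The terms that involve $E$ add up to
\[
-\frac E{2\al}+O\Big(\frac E\theta+\sqrt{\frac{E\ln n}\al}\Big)\le O(\ln n).
\]
Therefore
\[
-\frac d{d\theta}\ln\|v_\theta\|\le\frac12+\frac2\al\Big(\sum_{1\le j<d}w_j+\sqrt\xi\,w_d\Big)+O(\theta^{\eta-1/2}).
\]
Integrating over $[\sqrt n,n]$ and using~\eqref{eq:integral},~\eqref{eq:ends} and Stirling's formula proves the proposition.
\end{proof}

\subsubsection{The Lower Bound}\label{sec:lower}

We reroute a small part of the Plancherel flow on Young's lattice through the additional steps. The gain is measured by the entropy functional familiar from large deviations of empirical flows of Markov chains, see for example~\cite{BFG}.

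\begin{proposition}\label{prop:lower}
$\displaystyle\ln f(n)\ge\frac12\ln n!+\sum_{1\le j\le d}c_jn^{\beta_j}-O(n^{\beta_{d+1}})$.
\end{proposition}

\begin{proof}
\emph{An auxiliary graph.} In this proof $M=\lceil\sqrt n\rceil$, and $t_j=u_j/\al$ for $0\le j\le d$. The vertices are the pairs $(m,\nu)$ with $m\in\{0,\dots,M\}^d$ and $\nu\in\cP$. Let $\lambda(m,\nu)$ have $m_j$ rows of length $j$ for $1\le j\le d$, and a row of length $\nu_i+d$ for each part $\nu_i$. Set $\Phi(m,\nu)=\ln F(\lambda(m,\nu))$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors and $\mathbf e_0=0$. There are three kinds of edges $e=(e^-\to e^+)$, with weights $\rho(e)$, where $1\le j\le d$:
\[
\begin{array}{llll}
(\mathrm D)&(m,\nu)\to(m,\nu')&\text{for a $1$-move }\nu\to\nu',&\rho=1/\al;\\[2pt]
(\mathrm S_j)&(m,\nu)\to(m+\mathbf e_j,\nu')&\text{for a $(j+1)$-move }\nu\to\nu',&\rho=t_j/\al;\\[2pt]
(\mathrm R_j)&(m+\mathbf e_j,\nu)\to(m+\mathbf e_{j-1},\nu),&&\rho=w_j/\al.
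\end{array}
\]
The edges that leave a vertex $z$ correspond to distinct steps from $\lambda(z)$. The step belonging to $e$ leads to $\lambda(e^+)$, possibly with one extra row of length $d$. Since extra rows do not decrease $F$,
\begin{equation}\label{eq:substoch}
\sum_{e:\,e^-=z}\exp\{\Phi(e^+)-\Phi(z)\}\le1 .
\end{equation}

\emph{The Plancherel flow.} Let $\pi_0=(M+1)^{-d}$ and let $\mu(m,\nu)=\pi_0\Omega(\nu)^2$, a probability measure with expectation $\E_\theta$. Put
\[
\hat q(e)=\rho(e)\sqrt{\mu(e^-)\mu(e^+)} .
\]
Let $q_0=\hat q$ on the D-edges and $q_0=0$ elsewhere. By~\eqref{eq:branch}, $\sum_eq_0(e)=1$, and the outflow minus the inflow of $q_0$ at $(m,\nu)$ is $(|\nu|/\theta-1)\mu(m,\nu)=\partial_\theta\mu(m,\nu)$. Hence
\begin{equation}\label{eq:q0}
\frac d{d\theta}\E_\theta\Phi=\sum_eq_0(e)\big(\Phi(e^-)-\Phi(e^+)\big),\qquad
\sum_eq_0(e)\ln\frac{\mu(e^-)}{\hat q(e)}=\ln\al+\frac d{d\theta}\E_\theta\ln\Omega .
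\end{equation}
For the second identity we used that $\mu(e^-)/\hat q(e)=\al\Omega(\nu)/\Omega(\nu')$ on D-edges and that $\E_\theta[\partial_\theta\ln\Omega]=0$. The series converge absolutely and may be differentiated termwise, because $\Phi$ and $|\ln\Omega|$ grow at most polynomially in $|\nu|$.

\emph{Rerouting.} Let $\eps=\eta/(2d)$, and call $\nu$ regular if it is $(d+1,\eps)$-regular. Let $\tilde\Omega$ agree with $\Omega$ on regular partitions and vanish elsewhere. By~\eqref{eq:trunc} and Lemmas~\ref{lem:regular} and~\ref{lem:main}(ii),
\begin{equation}\label{eq:approx}
\|t_jS_{j+1}\tilde\Omega-w_j\Omega\|=O(\ln^4\theta),\qquad 1\le j\le d .
\end{equation}
Take $1\le j\le d$, a vector $m\in\{0,\dots,M-1\}^d$, and a $(j+1)$-move $\nu\to\nu'$ with $\nu$ regular. They determine two paths from $(m,\nu)$ to $(m,\nu')$. The \emph{direct path} lowers the affected part one unit at a time along D-edges. The \emph{detour} is
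\[
(m,\nu)\to(m+\mathbf e_j,\nu')\to(m+\mathbf e_{j-1},\nu')\to\dots\to(m,\nu').
\]
For each such choice, move the amount $\pi_0t_j\Omega(\nu)\Omega(\nu')/\al$ of flow from the direct path to the detour. This turns $q_0$ into a flow $q$.

A D-edge lies on $O(1)$ direct paths. By regularity, each of them removes at most the fraction $t_j\theta^{\eps d}$ of its flow. So on the D-edges
\begin{equation}\label{eq:loss}
q=\big(1-O(\theta^{-1/4+\eta/2})\big)\,\hat q ,
\end{equation}
and in particular $q\ge0$. A direct path and its detour have the same endpoints. They also have the same product of weights, since $t_jw_j\cdots w_1=1$. Thus both identities in~\eqref{eq:q0} remain true with $q$ in place of $q_0$.

Multiply~\eqref{eq:substoch} by $\mu(z)$, sum over $z$, and apply to each edge the inequality $\mu e^s\ge q(1+s-\ln(q/\mu))$, with $0\ln0=0$. With~\eqref{eq:q0} this gives
\begin{equation}\label{eq:gain}
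\frac d{d\theta}\E_\theta[\Phi-\ln\Omega]\ge\ln\al-1+\sum_eq(e)\Big(1-\ln\frac{q(e)}{\hat q(e)}\Big).
\end{equation}

\emph{The gain.} We estimate the last sum by means of
\[
q\big(1-\ln(q/\hat q)\big)\ge q(2-q/\hat q)=\hat q-(q-\hat q)^2/\hat q .
\]
By~\eqref{eq:loss}, the D-edges contribute at least $1-O(\theta^{\eta-1/2})$.

On the $\mathrm S_j$-edges that carry flow we have $q=\hat q$. Since $\pi_0M^d=1-O(n^{-1/2})$, by~\eqref{eq:approx} they contribute
\[
\frac{\pi_0M^d}\al\ip\Omega{t_jS_{j+1}\tilde\Omega}=\frac{w_j+O(\ln^4\theta)}\al .
\]

On the $\mathrm R_j$-edge that leaves $(m+\mathbf e_j,\nu)$, where $m\in\{0,\dots,M-1\}^d$, we have
\[
\hat q=\frac{\pi_0}\al w_j\Omega(\nu)^2,\qquad q=\frac{\pi_0}\al\Omega(\nu)V_j(\nu),\qquad\text{where }V_j=\sum_{j\le i\le d}t_iS_{i+1}\tilde\Omega .
\]
The other $\mathrm R_j$-edges carry no flow. By~\eqref{eq:approx}, $\|V_j-w_j\Omega\|=O(w_{j+1})$, and $w_{j+1}^2=O(w_j)$. So the $\mathrm R_j$-edges contribute at least
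\[
\frac{\pi_0M^d}\al\Big(w_j-\frac{\|V_j-w_j\Omega\|^2}{w_j}\Big)=\frac{w_j-O(1)}\al .
\]
Inserting these estimates into~\eqref{eq:gain}, we obtain
\begin{equation}\label{eq:lowerode}
\frac d{d\theta}\E_\theta[\Phi-\ln\Omega]\ge\frac12\ln\theta+\frac2\al\sum_{1\le j\le d}w_j-O(\theta^{\eta-1/2}).
\end{equation}

\emph{Conclusion.} Integrate~\eqref{eq:lowerode} from $\sqrt n$ to $\theta_1=n-\sqrt n\ln n$. At the lower limit we use $\Phi-\ln\Omega\ge0$. At the upper limit, $-2\,\E_{\theta_1}\ln\Omega$ is the entropy of $\Omega^2$. It is $O(\sqrt n)$, because $|\nu|$ is Poisson and there are $e^{O(\sqrt k)}$ partitions of $k$. With~\eqref{eq:integral} we get
\[
\E_{\theta_1}\Phi\ge\frac12\ln n!+\sum_{1\le j\le d}c_jn^{\beta_j}-O(n^{\beta_{d+1}}).
\]
For $\lambda=\lambda(m,\nu)$ we have $|\lambda|+\ell(\lambda)\le|\nu|+(d+1)\ell(\nu)+O(\sqrt n)$. By Lemma~\ref{lem:regular} and the Chernoff bound for the Poisson distribution, at $\theta=\theta_1$ this exceeds $n$ with probability $O(n^{-4})$. Outside this event $\Phi\le\ln f(n)$ by~\eqref{eq:F}, which also gives $\E_{\theta_1}\Phi^2=O(n^4)$. By the Cauchy--Schwarz inequality, $\E_{\theta_1}\Phi\le\ln f(n)+O(1)$, and the proposition follows.
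\end{proof}

\subsubsection{The Typical Chain}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Take $d=j$, and write $\kappa=\kappa_d(\mathsf C^{(n)})$ and $Y=c_dn^{\beta_d}$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, for fixed $s>0$,
\[
\E[s^{2\kappa}]=\frac{f(n,s^2)}{f(n)}\le\exp\{(s-1+o(1))Y\}.
\]
By Markov's inequality, $\Pr[2\kappa\ge sY]$ for $s>1$ and $\Pr[2\kappa\le sY]$ for $s<1$ are both at most
\[
\exp\{-(s\ln s-s+1-o(1))Y\}.
\]
Since $s\ln s-s+1>0$ for $s\ne1$, the choices $s=1\pm\delta$ prove the claim.
\end{proof}

\end{document}
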